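\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\Lf}{\mathfrak L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\vac}{\mathbf 1}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Res}{\operatorname{Res}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[A functional model on a punctured curve]
{A functional model for tensor products of modules over
rational vertex algebras on a punctured curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the tensor product of simple modules over a strongly rational
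vertex operator algebra, placed at the punctures of a smooth affine curve
$X$ of any genus. We show that a natural completion of $M$ is isomorphic to
the space of all sequences $(P_n)_{n\ge0}$ of $n$-point functions on $X$
which obey one recursion relation. No growth condition is imposed at the
punctures. For an affine Lie algebra of any untwisted type and any positive
integral level, we show that the completion is that of a filtration whose
layers are global Weyl modules of $X$, twisted by vector bundles of conformal
blocks on products of symmetric powers of $X$.
\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a smooth connected projective curve over $\C$, let
$S=\{p_1,\dots,p_s\}$ be a non-empty set of points, and put $X=C\setminus S$.
Given simple modules $M_1,\dots,M_s$ over a strongly rational vertex operator
algebra $V$, set $M=M_1\otimes\cdots\otimes M_s$. An effective divisor $D$ on
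$X$ determines a finite-dimensional quotient $\Mc_D$ of $M$: we divide by the
action of the fields of weight at most $d$ on $X$ which vanish along $dD$,
for all $d$. As $D$ runs through the symmetric power $X^{(n)}$, these
quotients form a coherent sheaf $\Mc_n$. We study the space $\Zc$ of sequences
$P=(P_n)_{n\ge0}$ with the following two properties.
\begin{itemize}
\item[(i)] $P_n$ is a regular section of $\Mc_n$ over $X^{(n)}$.
\item[(ii)] Over $X^{(n)}\times X$, the natural map $\Mc_{D+x}\to\Mc_D$
takes $P_{n+1}(D+x)$ to $P_n(D)$.
\end{itemize}
When the points of $D$ are distinct, $P_n(D)$ is a list of $n$-point
functions of primary fields, with one entry for each conformal block.
Condition (ii) describes the insertion of the vacuum when $x\notin D$, and
the fusion of fields when $x\in D$. Each state $u\in M$ gives a sequence
$P^u\in\Zc$. The basic question is whether, conversely, all solutions of
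(i) and (ii) come from states.

This question originates in the form factor bootstrap, where one wants to
identify the solutions of a recursion relation with the local fields of a
conformal field theory. Feigin, Jimbo, Kashiwara, Miwa, Mukhin and Takeyama
\cite{FJKMMT} answered it for $U_q(\widehat{\mathfrak{sl}}_2)$ at level one,
with $X=\C^\times$. They realized a completion of
$V(\Lambda_i)\otimes V(-\Lambda_j)$ by sequences of Laurent polynomials, and
they identified the layers of the relevant filtration with extremal weight
modules. In this paper we establish the first statement for every strongly
rational vertex operator algebra on every curve, and the second for every
untwisted affine Lie algebra at every positive integral level on every curve.
We work at $q=1$ throughout, and make no claim about quantum affine algebras.

Our main result is the following. Let $K_n$ be the kernel of the map
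$u\mapsto P^u_n$. Then $\bigcap_nK_n=0$, and
\[
\varprojlim M/K_n\ \simeq\ \Zc
\]
(Theorem \ref{thm:main}). In other words, any finite part of any solution
consists of the correlation functions of one state. This applies, for
example, to the Virasoro minimal models, the WZW models and the lattice
theories. For $X=\C^\times$ it gives a functional model for the tensor product
of any highest weight module with any lowest weight module.

The proof does not use characters or crystal bases. We correct a given state
by induction on the number of points. The correction needed at $l$ points
vanishes to high order on the diagonals, and we produce it by applying $l$
pairs of fields which are forbidden to meet. This works unless there is a
field of weight one, other than a derivative, whose zero mode vanishes.
Rationality excludes such a field (Lemma \ref{lem:psi}).

Now let $V$ be the simple affine vertex algebra of a simple Lie algebra $\g$
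at level $k\ge1$. Then $M$ is a module over $\g\otimes\Oc(X)$. We show that it
has a filtration indexed by dominant weights $\mu$, with layers
\begin{equation}\label{eq:layer}
W(\mu)\otimes_{\Oc(X^{(\mu)})}\Cc_\mu
\end{equation}
(Theorem \ref{thm:filt}). Here $W(\mu)$ is the global Weyl module,
$X^{(\mu)}$ is a product of symmetric powers of $X$, and $\Cc_\mu$ is a vector
bundle whose rank we compute. This filtration defines the same completion as
$(K_n)$ (Corollary \ref{cor:cofinal}).

We also give a variant which involves only the fields of $V$, and which does
not need rationality (Theorem \ref{thm:vac}). In the affine case it is a model
by sequences of rational differentials with residue and wheel conditions
(Corollary \ref{cor:wheel}).

Let us mention the closest earlier results. For $X=\C^\times$, filtrations
with layers like \eqref{eq:layer} exist for all quantum affine algebras by
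Beck and Nakajima \cite{BN}. For the affine line, Theorem \ref{thm:filt} is
due to Kato and Loktev \cite{KL}, and their theorem is the local input to our
proof. Weyl modules on symmetric powers of curves appear in \cite{CFK,Xu}.
Functional realizations go back to Feigin and Stoyanovsky \cite{FS}.
Beilinson and Drinfeld \cite{BD}, and Frenkel and Ben-Zvi \cite{FB}, describe
conformal blocks by sequences of polydifferentials. In that setting the
behavior at the marked points is prescribed. The new point here is that
the poles of $P_n$ at the punctures may grow arbitrarily fast with $n$.

Section \ref{sec:filt} treats the filtration for affine Lie algebras.
Section \ref{sec:fun} treats the functional model, and the proof of
Theorem \ref{thm:main} is independent of Section \ref{sec:filt}. The known
results which we use are stated in the Appendix, and are referred to as
(A1)--(A7).

\section{Filtration by Weyl modules}\label{sec:filt}

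\subsection{Notation}
Let $\g=\n^-\oplus\h\oplus\n^+$ be a simple Lie algebra, with Chevalley
generators $e_i,f_i,h_i$, highest root vector $e_\theta$, and set of dominant
weights $P_+$. Fix a level $k\ge1$. For $\lambda\in P_+$ of level at most $k$,
let $L(\lambda)$ be the integrable highest weight module of level $k$, and
$L(\lambda)^\vee$ its restricted dual. We write $\lambda^*=-w_0\lambda$.

Fix formal coordinates at the points of $S$. In this section
\[
M=L(\lambda_1)\otimes\cdots\otimes L(\lambda_s),\qquad R=\Oc(X),\qquad
U=U(\g\otimes R).
\]
The algebra $U$ acts on $M$ by the residue theorem. All $U$-modules below are
sums of finite-dimensional $\g$-modules. When a finite set
$x=\{x_1,\dots,x_l\}\subset X$ with ideal $J$ has been fixed, we put
$N^{(r)}=N/(\g\otimes J^r)N$ for a $U$-module $N$.

\subsection{Global Weyl modules}
For $\mu\in P_+$ put $\mu_i=\mu(h_i)$, $X^{(\mu)}=\prod_iX^{(\mu_i)}$ and
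$R_\mu=\Oc(X^{(\mu)})$. The global Weyl module $W(\mu)$ is generated by a
vector of weight $\mu$, subject to the relations that $\n^+\otimes R$ and the
$f_i^{\mu_i+1}$ kill it. It carries a commuting action of $R_\mu$; see (A1).

\begin{lem}\label{lem:fin}
The $U$-module $M$ is finitely generated. The spaces $M^{(r)}$ and
$W(\mu)^{(r)}$ are finite-dimensional.
\end{lem}
\begin{proof}
The conjugates $e$ of $e_\theta$ span $\g$. The elements $e\otimes f$ act
locally nilpotently on $L(\lambda)$ for $f\in\C((t))$, and on $W(\mu)$ for
$f\in R$. By Riemann--Roch, finitely many such elements span the sum of the
loop algebras at $S$ modulo $\g\otimes R$ and the regular loops. Finitely many
also span $\g\otimes R/J^r$. Both assertions follow from the PBW theorem.
\end{proof}

Call a finite set $\Pi\subset P_+$ \emph{saturated} if it contains every
dominant weight which is below one of its elements. Let $F_\Pi N$ be the
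submodule generated by the weight spaces $N_\nu$ with
$\nu\in P_+\setminus\Pi$, and put $N_\Pi=N/F_\Pi N$. Define
\[
\Cc_\mu(N)=\bigl(N/(\n^-\otimes R)N\bigr)_\mu .
\]
Let $W(\mu)^\sharp$ be $W(\mu)$ made into a right module by the
anti-involution which exchanges $e_i\otimes f$ and $f_i\otimes f$.
If $\mu$ is maximal in $\Pi$, then
\begin{equation}\label{eq:C}
(N_\Pi)_\mu=\Cc_\mu(N)=W(\mu)^\sharp\otimes_UN .
\end{equation}
The first equality follows from the triangular decomposition of $U$. The
second follows from the defining relations, because
$N_\mu\cap e_i^{\mu_i+1}N\subset f_iN$. Thus $\Cc_\mu(N)$ is an
$R_\mu$-module, and it is finitely generated if $N$ is. With
$\Pi'=\Pi\setminus\{\mu\}$, we obtain from (A1) a map
\[
\beta:\ W(\mu)\otimes_{R_\mu}\Cc_\mu(N)\longrightarrow N_\Pi,\qquad
\operatorname{Im}\beta=F_{\Pi'}N/F_\Pi N .
\]

\subsection{Filtration of $M$}
Put $\Cc_\mu=\Cc_\mu(M)$. For $\nu=(\nu_1,\dots,\nu_l)$, let $B_\nu(x)$ be the
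space of conformal blocks with $M$ at $S$ and $L(\nu_i)$ at $x_i$. Let
$K^{(k)}_{\nu,\mu}$ be the level restricted Kostka number of (A2).

\begin{thm}\label{thm:filt}
We have $\bigcap_\Pi F_\Pi M=0$. If $\mu$ is maximal in $\Pi$ and
$\Pi'=\Pi\setminus\{\mu\}$, then
\[
\beta:\ W(\mu)\otimes_{R_\mu}\Cc_\mu\ \overset{\sim}{\longrightarrow}\
F_{\Pi'}M/F_\Pi M .
\]
The modules $W(\mu)$ and $\Cc_\mu$ are vector bundles on $X^{(\mu)}$, and
\[
\operatorname{rank}\Cc_\mu=\sum_\nu K^{(k)}_{\nu,\mu}\,\dim B_{\nu^*}(x_1)
\]
for any point $x_1\in X$.
\end{thm}

For example, let $\g=\mathfrak{sl}_2$ and $k=1$, and let $C$ have genus $g$.
The rank is $2^g$ if $\mu-\sum_j\lambda_j$ lies in the root lattice, and is
$0$ otherwise. For $X=\C^\times$ this is the case $q=1$ of the filtration in
\cite{FJKMMT}.

The proof compares $X$ with a union of lines. Fix $x$ and formal coordinates
$t_i$ at the $x_i$. Let $X^\circ$ be the disjoint union of $l$ affine lines,
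with ring $R^\circ=\prod_i\C[t_i]$. We mark their origins, so that $R/J^r$ is
identified with $\prod_i\C[t_i]/(t_i^r)$. Consider the graded
$\g\otimes R^\circ$-module
\[
M^\circ=\bigoplus_\nu B_\nu(x)^*\otimes
L(\nu_1)^\vee\otimes\cdots\otimes L(\nu_l)^\vee ,
\]
with lowest degree $0$.

\begin{prop}\label{prop:local}
There are isomorphisms $M^{(r)}\simeq(M^\circ)^{(r)}$ of modules over
$\g\otimes R/J^r$, compatible with the change of $r$. If $x\ne\emptyset$, then
$\bigcap_r(\g\otimes J^r)M=0$.
\end{prop}

\begin{prop}\label{prop:graded}
For the module $M^\circ$ on $X^\circ$, the map $\beta$ is injective and
$\Cc_\mu(M^\circ)$ is projective over $R^\circ_\mu$.
\end{prop}

We first deduce the theorem from these propositions.

\begin{proof}[Proof of Theorem \ref{thm:filt}]
Since $M^{(r)}$ is finite-dimensional, $F_\Pi M\subset(\g\otimes J^r)M$ for
large $\Pi$. Hence $\bigcap F_\Pi M=0$ by Proposition \ref{prop:local}.

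Write $W=W(\mu)$ and $T=W\otimes_{R_\mu}\Cc_\mu$. Let
$\mathfrak p\subset R_\mu$ be the ideal of the finite set of points of
$X^{(\mu)}$ supported in $x$. We claim that the filtrations $\mathfrak p^jW$
and $(\g\otimes J^r)W$ are cofinal. The module $W/\mathfrak p^jW$ is a finite
extension of quotients of local Weyl modules supported in $x$. Since $\g$ is
perfect, (A1) shows that it is killed by $\g\otimes J^r$ for large $r$.
Conversely, $W^{(r)}$ is finite-dimensional. Each point of its support over
$R_\mu$ gives an evaluation module killed by $\g\otimes J^r$, so this point is
supported in $x$. This proves the claim.

By \eqref{eq:C}, it follows that the inverse systems
\[
W^{(r)},\qquad \Cc_\mu(M^{(r)}),\qquad
T^{(r)}=W^{(r)}\otimes_{U(\h\otimes R)}\Cc_\mu(M^{(r)})
\]
are equivalent to the systems of $\mathfrak p$-adic quotients of $W$,
$\Cc_\mu$ and $T$. These systems, and the maps
$\beta_r:T^{(r)}\to(M^{(r)})_\Pi$, are constructed from $R/J^r$ and $M^{(r)}$
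alone. By Proposition \ref{prop:local}, they do not change when $(X,M)$ is
replaced by $(X^\circ,M^\circ)$. Therefore the $\mathfrak p$-adic completions
of $R_\mu=W_\mu$, $W$ and $\Cc_\mu$ agree with those for $X^\circ$. As $x$ is
arbitrary, Proposition \ref{prop:graded} and (A2) show that $W$ and $\Cc_\mu$
are locally free. Taking $l=1$ gives the rank.

On $X^\circ$ the map $\beta$ is injective, and it agrees with $\beta_r$ in
degrees less than $r$. Since $T^{(r_0)}$ is finite-dimensional, $\ker\beta_r$
maps to zero in $T^{(r_0)}$ for $r\gg r_0$. Returning to $X$, we conclude:
\begin{equation}\label{eq:top}
\text{for each $j$, }\quad
\ker\bigl(T\to(M^{(r)})_\Pi\bigr)\subset\mathfrak p^jT
\quad\text{for $r\gg0$.}
\end{equation}
So $\ker\beta\subset\bigcap_j\mathfrak p^jT$ for all $x$, and $\beta$ is
injective.
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}
This is a form of the propagation of vacua \cite{TUY}.
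Let $E=\bigcup_r(M^{(r)})^*\subset M^*$. For $a\in\g$, $f\in\C((t_i))$ and
$\xi\in E$, choose $\tilde f\in\Oc(X\setminus x)$ which approximates $f$ at
$x_i$, and $0$ at the other points of $x$, to high order. Set
$(a\otimes f)\xi=-\xi\circ(a\otimes\tilde f)$. By the residue theorem, $E$
becomes a smooth module of level $k$ over $l$ commuting copies of
$\widehat\g$. The pairing of $E$ with $M$ is invariant under
$\g\otimes\Oc(X\setminus x)$.

Insert the fields $e_\theta(z_1),\dots,e_\theta(z_{k+1})$ into the pairing
$\langle\xi,u\rangle$, each at any point of $S\cup x$. These fields commute,
so the resulting series have poles of bounded order. By invariance and Serre
duality in each variable, they are the expansions of a single differential on
$(X\setminus x)^{k+1}$. Its restriction to the diagonal vanishes near $p_1$,
because $e_\theta(z)^{k+1}=0$ on $L(\lambda_1)$. Hence this restriction
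vanishes near each $x_i$. By (A3), $E$ is a direct sum of modules
$\bigotimes_iL(\nu_i)$. A homomorphism from such a module to $E$ is the same
thing as a conformal block, so
\[
E=\bigoplus_\nu B_\nu(x)\otimes L(\nu_1)\otimes\cdots\otimes L(\nu_l).
\]
The first assertion follows by taking the invariants of $\g\otimes J^r$ and
dualizing.

If $x\neq\emptyset$, then $E\ne0$ by (A6). The annihilator of $E$ in $M$ is
stable under $\g\otimes\Oc(X\setminus x)$, which is dense in the sum of the
loop algebras at $S$. Since $M$ is irreducible, the annihilator is zero.
\qed

\subsection{Proof of Proposition \ref{prop:graded}}
The Weyl module $W^\circ(\mu)$ of $X^\circ$ is the direct sum of the tensor
products of Weyl modules of the $l$ lines whose highest weights add up to
$\mu$. By (A2), $M^\circ$ has a separated decreasing graded filtration whose
layers are such summands, and each total weight occurs finitely often. A
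sufficiently deep term of the filtration is generated by vectors with dominant
weights outside $\Pi$. We may divide by it, and so assume that the filtration
is finite.

By (A1), an extension with quotient a summand of $W^\circ(\nu)$ and submodule
a summand of $W^\circ(\nu')$ splits unless $\nu'>\nu$. Hence we can move the
layers with weights outside $\Pi$ to the bottom, followed by those of weight
$\mu$. The latter then form a direct sum, which is
$F_{\Pi'}M^\circ/F_\Pi M^\circ$. Both assertions are clear for a direct sum
of summands of $W^\circ(\mu)$. \qed

\section{Functional model}\label{sec:fun}

\subsection{The space $\Zc$}
Until Section \ref{ss:vac}, $V=\bigoplus_{d\ge0}V_d$ is a strongly rational
vertex operator algebra. That is, $V$ is simple, self-dual, rational and
$C_2$-cofinite, and $V_0=\C\vac$. We write $\omega$ for the conformal vector
and $Y(a,z)=\sum a_{(j)}z^{-j-1}$. A simple module is graded by \emph{degree},
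$N=\bigoplus_{d\ge0}N_d$ with $N_0\ne0$. The operator $a_{(j)}$ lowers the
degree by $j+1-\wt a$.

Let $\Omega$ be the canonical bundle, and $\Vc=\bigcup_d\Vc_{\le d}$ the
vertex algebra bundle on $C$ \cite{FB}. A local coordinate trivializes $\Vc$,
and $\Vc_{\le d}/\Vc_{<d}=V_d\otimes\Omega^{-d}$. A local section
$a\otimes f(t)\,dt$ of $\Vc\otimes\Omega$ acts on a module placed at $t=0$ by
$\Res f(t)Y(a,t)\,dt$. A rational section acts on
$M=M_1\otimes\cdots\otimes M_s$ by the sum of these operators over $S$. The
commutator of two sections is represented by the section
\begin{equation}\label{eq:br}
[a\otimes f\,dt,\ b\otimes g\,dt]
=\sum_{j\ge0}a_{(j)}b\otimes\frac{f^{(j)}g}{j!}\,dt .
\end{equation}

Let $B$ be a commutative $\C$-algebra, and $D\subset X_B$ a relative effective
divisor which is finite over $B$. Put
\[
\Lf_D=\sum_{d\ge1}H^0\bigl(X_B,\Vc_{\le d}\otimes\Omega(-dD)\bigr),\qquad
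\Mc_D=(M\otimes B)/\Lf_D(M\otimes B).
\]
This construction commutes with base change, and $D\le D'$ gives a surjection
$\Mc_{D'}\to\Mc_D$. The universal divisor over $X^{(n)}$ defines $\Mc_n$.

Let $\Zc$ be the space of sequences satisfying (i) and (ii) of the
Introduction. An element $P\in\Zc$ gives by pull-back an element
$P_D\in\Mc_D$ for every $D$ over every base. Moreover
\begin{equation}\label{eq:comp}
P_{D'}\mapsto P_D\quad\text{whenever $D\le D'$,}
\end{equation}
because $D'-D$ becomes a sum of sections after a faithfully flat base change.
For $u\in M$, the images of $u$ form a sequence $P^u\in\Zc$. The subspaces
$K_n=\{u\mid P_n^u=0\}$ decrease with $n$.

\begin{thm}\label{thm:main}
We have $\bigcap_nK_n=0$, and the map $u\mapsto P^u$ induces an isomorphism
\[
\varprojlim M/K_n\ \overset{\sim}{\longrightarrow}\ \Zc .
\]
\end{thm}

In Sections \ref{ss:E} and \ref{ss:pair} we reduce the theorem to
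Proposition \ref{prop:dense}, which is proved in Sections \ref{ss:low} and
\ref{ss:dense}. We begin with the finiteness of $\Mc_n$.

\begin{lem}\label{lem:coh}
The module $\Mc_n$ is finitely generated over $\Oc(X^{(n)})$.
\end{lem}
\begin{proof}
Let $d_0$ be as in (A5). Choose $j\geq2$ so that
\[
H^1\bigl(C,\Vc_{\le d}\otimes\Omega(-dD+(j-1)S)\bigr)=0
\]
for all $d\le d_0$ and all $D$ of degree $n$. Let $a\in V_d$ with
$1\le d\le d_0$, let $i\ge j$, and let $p\in S$. By base change, over
$X^{(n)}$ there is an element of $\Lf_D$ which equals
$a\otimes t_p^{-i}dt_p$ at $p$, up to terms of weight at most $d$ with poles
of order less than $j$ at the points of $S$. These terms raise the degree by
less than $a_{(-i)}$ does. By (A5), every vector of sufficiently high degree
is therefore congruent to a combination of vectors of lower degree.
\end{proof}

\subsection{The modules $E(x)$}\label{ss:E}
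For a finite set $x=\{x_1,\dots,x_l\}\subset X$, put
\[
E(x)=\bigcup_r\Mc_{rx}^*\subset M^* .
\]
Let $\nu=(N_1,\dots,N_l)$ run through the $l$-tuples of simple $V$-modules.
As before, $B_\nu(x)$ denotes the space of conformal blocks with $M$ at $S$
and $N_i$ at $x_i$. The next proposition is a variant of the dual fusion
product of Gui and Zhang \cite{GZ}. We include a proof because our vanishing
conditions differ from theirs.

\begin{prop}\label{prop:E}
The map $\Phi\otimes v\mapsto\Phi(\,\cdot\otimes v)$ is an isomorphism
\[
\bigoplus_\nu B_\nu(x)\otimes N_1\otimes\cdots\otimes N_l
\ \overset{\sim}{\longrightarrow}\ E(x).
\]
If $x\neq\emptyset$, then $E(x)$ separates the vectors of $M$.
\end{prop}
\begin{proof}
Let $a\in V_d$ and $\xi\in\Mc_{rx}^*$. Choose a section $\ell$ of
$\Vc_{\le d}\otimes\Omega$ over $X\setminus x$ which approximates
$a\otimes t_i^jdt_i$ at $x_i$, and $0$ at the other points of $x$, to high
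order. Define the action of $a_{(j)}$ at $x_i$ by $\xi\mapsto-\xi\circ\ell$.

We check that this preserves $E(x)$. Let $c$ bound the poles of $\ell$ at $x$,
and let $\ell'$ have weight at most $d'$ and vanish along $r'd'x$. By
\eqref{eq:br}, $[\ell,\ell']$ has weight at most $d+d'$, and it vanishes at
$x$ to order at least $r'd'-c-d-d'$. For large $r'$ this is at least
$r(d+d')$ for all $d'\ge1$. Hence $\xi\circ\ell\in\Mc_{r'x}^*$.

We thus obtain fields $Y(a,z)$ on $E(x)$ at each $x_i$. They satisfy the
commutator formula and the derivative formula, and fields at different points
commute. The residue theorem gives $Y(\vac,z)=1$. The pairing of $E(x)$ with
$M$ is invariant under the sections over $X\setminus x$. To see that $E(x)$
is a weak module at each $x_i$, it remains to prove
\begin{equation}\label{eq:no}
Y(a_{(-1)}b,w)=\,:\!Y(a,w)Y(b,w)\!:\ .
\end{equation}
Insert $Y(a,z)$ and $Y(b,w)$ into $\langle\xi,u\rangle$, each at any point of
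$S\cup x$. Multiply by a large power of $f(z)-f(w)$, where $f\in\Oc(X)$ is not
constant. By locality, the resulting series do not depend on the order of the
fields, and have poles of bounded order. By invariance and Serre duality in
each variable, they are the expansions of one section of
$\Vc_{\le d}^*\boxtimes\Vc_{\le d}^*$ over $(X\setminus x)^2$, where $d$
bounds the weights. The same holds for a single field. Now use one rational
function as the coordinate at both $p_1$ and $x_i$. Then \eqref{eq:no} says
that the constant term of the two-point function along the diagonal equals the
one-point function of $a_{(-1)}b$. This is an identity of rational functions.
It holds near $p_1$, and hence near $x_i$.

By (A3), $E(x)$ is a direct sum of modules $N_1\otimes\cdots\otimes N_l$.
Homomorphisms from such a module to $E(x)$ are exactly the conformal blocks.
This proves the first assertion.

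If $x\ne\emptyset$, then $E(x)\ne0$ by (A6). Its annihilator in $M$ is stable
under the sections over $X\setminus x$, and these approximate all modes at
$S$. As the $M_j$ are simple, the annihilator is zero.
\end{proof}

Let $E(x)_{\le H}$ be the part of total degree at most $H$. It does not depend
on the coordinates. By construction, the vectors which have
$\vac\in V$ at $x_i$ belong to $E(x\setminus\{x_i\})$, with the same degree.
We also have
\begin{equation}\label{eq:unif}
E(x)_{\le H}\subset\Mc^*_{(H+1)x},\qquad
\Mc_{rx}^*\subset E(x)_{\le H(r,l)}\quad(|x|\le l)
\end{equation}
for a bound $H(r,l)$ independent of $x$. The first inclusion is clear. For the
second, note that the vectors of a simple module which are killed by all
$a_{(j)}$ with $j\ge r\wt a$ form a finite-dimensional space. This follows
from (A5) applied to the contragredient module.

\subsection{Sequences as functionals}\label{ss:pair}
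By \eqref{eq:comp}, a sequence $P\in\Zc$ defines a linear functional
$\langle P,\cdot\rangle$ on $\bigcup_xE(x)$, and
$\langle P^u,\xi\rangle=\xi(u)$.

Let $\mathbf x=x_1+\cdots+x_l$ be the tautological divisor over $X^l$. By a
\emph{family} over an open subset of $X^l$ we mean an $\Oc$-linear functional
$\eta$ on $\Mc_{r\mathbf x}$ over this subset, for some $r$. We regard $\eta$
as a function with values in $M^*$. The function
$\langle P,\eta\rangle=\eta(P_{r\mathbf x})$ is regular.

\begin{lem}\label{lem:taylor}
{\rm(1)} Let $y\in X^l$, and let $x$ be the set of its entries. The Taylor
coefficients of $\eta$ at $y$ of order less than $j$ lie in $\Mc_{rljx}^*$.
Pairing them with $P$ gives the Taylor coefficients of
$\langle P,\eta\rangle$.

{\rm(2)} For each $n$ there is $H$ with the following property. If $P$
vanishes on $E(x)_{\le H}$ whenever $|x|\le n$, then $P_n=0$.
\end{lem}
\begin{proof}
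Over $B=\Oc_y/\m_y^j$, the divisor $r\mathbf x$ is contained in the constant
divisor $rljx$. So (1) follows from \eqref{eq:comp}. In the same way, for
$y\in X^{(n)}$ with support $x$, the class of $P_n$ modulo $\m_y^j$ is
determined by $P_{njx}$. By Lemma \ref{lem:coh} and (A7), there is $j$ with
$\bigcap_y\m_y^j\Mc_n=0$. Now (2) follows from \eqref{eq:unif}.
\end{proof}

\begin{prop}\label{prop:dense}
Let $P\in\Zc$ and $l,H\ge0$. There is $u\in M$ such that $P-P^u$ vanishes on
$E(x)_{\le H}$ whenever $|x|\le l$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A vector of $\bigcap K_n$ is killed by every $E(x)$, so it is zero by
Proposition \ref{prop:E}. The map $\varprojlim M/K_n\to\Zc$ is injective by
the definition of $K_n$. Let $P\in\Zc$. By Proposition \ref{prop:dense} and
Lemma \ref{lem:taylor}(2), for each $n$ there is $u_n$ with $P_n^{u_n}=P_n$.
By (ii), the $u_n$ define an element of the inverse limit, and it maps to $P$.
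\end{proof}

\subsection{Lowering operators}\label{ss:low}
For a simple module $N$, put
\[
\overline N=N/(L_{-1}N+\ker L_{-1}).
\]
By (A4), $\ker L_{-1}$ is $\C\vac$ if $N=V$, and is zero otherwise. Let
$a,b\in V$ be homogeneous of positive weight, and let $d\ge0$. Put
$n=\wt a+\wt b+d-2\geq0$ and
\begin{equation}\label{eq:psi}
\psi^{a,b}_d=\Res_y\Res_z\,(y-z)^nY(b,y)Y(a,z)
=\sum_j(-1)^j\binom nj b_{(n-j)}a_{(j)} .
\end{equation}
This operator maps $N_d$ to $N_0$.

\begin{lem}\label{lem:psi}
The operators $\psi_d^{a,b}$ induce maps $\overline N_d\to N_0$, and the
intersection of the kernels of these maps is zero.
\end{lem}
\begin{proof}
Put $c(a,v)=\Res_ze^{-zL_{-1}}Y(a,z)v$. We have
$[L_{-1},b_{(n)}]=-nb_{(n-1)}$, and $N$ has no vectors of negative degree.
Hence
\[
\psi_d^{a,b}v=b_{(n)}c(a,v)\qquad(v\in N_d).
\]
The vector $c(a,L_{-1}v)$ is the residue of a derivative, and $c(a,\vac)=0$.
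This proves the first assertion.

Suppose that $v\in N_d$ is killed by all $\psi_d^{a,b}$. We show that
$c=c(a,v)$ vanishes for every $a$. If $c\ne0$, then by (A4) the space $N_0$ is
spanned by vectors $b_{(j)}c$ with $b$ homogeneous. Those with $\wt b>0$
vanish by assumption. Thus $N_0=\C c$, which forces $d=0$, $\wt a=1$ and
$c=a_{(0)}v$. The case $b=a$ of the assumption says that $a_{(0)}$ kills
$N_0$. This contradicts $c\neq0$.

Let $L_0v=hv$. Since $c(\omega,v)=L_{-1}\bigl((1-h)v+L_{-1}v'\bigr)$ for some
$v'\in N$, we obtain
\begin{equation}\label{eq:h1}
(1-h)v\in L_{-1}N+\ker L_{-1}.
\end{equation}
It suffices to prove in addition that $hv\in L_{-1}N$. For this we use Li's
twisting construction (A4). In the square-zero extension
$\widetilde V=V\oplus N$ we have $v_{(0)}a=-c(a,v)$ for $a\in V$, so
$v_{(0)}=0$. Put
\[
\delta(z)=\sum_{j\ge1}\frac{(-1)^{j-1}}{j}z^{-j}v_{(j)} .
\]
Its coefficients are the functions $(\log z)^{(j)}/j!$. Since $v_{(0)}=0$,
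the commutator formula gives
\[
[\delta(z),Y(a,y)]=Y(\delta(z+y)a,y),\qquad
[L_{-1},\delta(z)]=-\delta'(z).
\]
Also $\delta(z)$ takes values in $N$ and kills $N$ and $\vac$. Therefore
$1+\delta(z)$ satisfies the conditions in (A4), and
\[
Y'(a,z)=Y(a,z)+Y(\delta(z)a,z)\qquad(a\in V)
\]
makes $\widetilde V$ a weak $V$-module. It has $N$ as a submodule and $V$ as
the quotient. The new translation operator satisfies
\[
L'_{-1}\vac=\sum_{j\ge1}\frac{(-1)^{j-1}}{j!}L_{-1}^{j-1}v_{(j)}\omega
\equiv v_{(1)}\omega\equiv hv\pmod{L_{-1}N}.
\]
By (A3) the extension splits, so $L'_{-1}(\vac+v'')=0$ for some $v''\in N$.
Hence $hv\in L_{-1}N$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:dense}}\label{ss:dense}
We use induction on $l$, for all $H$ at once. For $l=0$, take any $u$ which
lifts $P_0$. Now fix $l\ge1$ and $H$.

Let $\Delta\subset X^l$ be the union of the diagonals, $I$ its invertible
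ideal, and $X'=X^l\setminus\Delta$. Cover $X^l$ by finitely many sets $A^l$,
where $A\subset X$ is an affine open set with an \'etale coordinate $t$. Over
each $A^l\cap X'$, choose finitely many sections $\Phi$ which generate the
bundles $B_\nu$ of (A6). Let $v$ run through a homogeneous basis of the part
of degree at most $H$ in $N_1\otimes\cdots\otimes N_l$. We call the finitely
many families $\Phi\otimes v$ the \emph{test families}. We say that $Q\in\Zc$
has \emph{order at least $\rho$} if $\langle Q,\eta\rangle$ lies in
$I^\rho$ for each test family $\eta$.

\begin{lem}\label{lem:order}
For each $\rho$ there is $H'$ with the following property. If $Q\in\Zc$
vanishes on $E(x)_{\le H'}$ whenever $|x|<l$, then $Q$ has order at least
$\rho$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:coh}, there is $c$ such that $g\eta$ extends to a family
over $A^l$, for each test family $\eta$ and each $g\in I^c$. A point of
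$\Delta$ has fewer than $l$ distinct entries. By Lemma \ref{lem:taylor}(1) and
\eqref{eq:unif}, for large $H'$ the function $\langle Q,g\eta\rangle$ vanishes
to order $\rho+c$ at every point of $\Delta$. So it lies in $I^{\rho+c}$, and
$\langle Q,\eta\rangle\in I^\rho$.
\end{proof}

We say that $Q\in\Zc$ is \emph{of type $(m,\rho)$} if
\begin{itemize}
\item $Q$ vanishes on $E(x)_{\le H}$ for $|x|<l$,
\item $Q$ vanishes on $E(x)_{\le m-1}$ for $|x|=l$,
\item $Q$ has order at least $\rho$.
\end{itemize}
Let $Q$ be of this type, with $m\le H$. In degree $m$ it kills the vectors
which have $\vac$ at some point. It also kills the image of the operator
$L_{-1}$ at each $x_i$. Indeed, if $v$ has degree $m-1$, then
Lemma \ref{lem:taylor}(1) and (A6) give
\begin{equation}\label{eq:hor}
\langle Q,\Phi\otimes L_{-1}^{(i)}v\rangle
=\frac{\partial}{\partial t_i}\langle Q,\Phi\otimes v\rangle
-\langle Q,(\nabla_i\Phi)\otimes v\rangle=0 .
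\end{equation}
Thus $Q$ has a \emph{leading term}. It is an $\mathfrak S_l$-invariant section
of $G_m^*$, where $G_m$ is the vector bundle on $X'$ with fibers
\[
G_m(x)=\bigoplus_\nu\ \bigoplus_{d_1+\cdots+d_l=m}
B_\nu(x)\otimes(\overline N_1)_{d_1}\otimes\cdots\otimes(\overline N_l)_{d_l}.
\]
The leading term vanishes if and only if $Q$ is of type $(m+1,\rho)$.

We now construct states with prescribed leading terms. Choose
\begin{equation}\label{eq:data}
d_1+\cdots+d_l=m,\qquad \psi_i=\psi_{d_i}^{a_i,b_i},\qquad u_0\in M .
\end{equation}
For a section $\tau$ of $\Omega^{d_1}\boxtimes\cdots\boxtimes\Omega^{d_l}$
over $X^l$, define a section $\gamma(\tau)$ of $G_m^*$ by
\[
\Phi\otimes v_1\otimes\cdots\otimes v_l\ \longmapsto\
\tau\cdot\Phi(u_0\otimes\psi_1v_1\otimes\cdots\otimes\psi_lv_l)
\]
in multidegree $(d_1,\dots,d_l)$, and by zero in the other multidegrees. A
change of coordinates acts on a module by a scaling and by operators which
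lower the degree. Hence $\gamma(\tau)$ is independent of the coordinates.

\begin{lem}\label{lem:key}
Fix the data \eqref{eq:data} and $\rho$. There is $\rho'$ such that, for every
$\tau$ divisible by $I^{\rho'}$, some $P^u$ is of type $(m,\rho)$ and has
leading term $\sum_{\pi\in\mathfrak S_l}\pi\cdot\gamma(\tau)$.
\end{lem}
\begin{proof}
Let $(y_1,z_1,\dots,y_l,z_l)$ denote a point of $X^{2l}$, and call $(y_i,z_i)$
the $i$-th pair. Let $I_i$ be the ideal of the divisor $y_i=z_i$. Let
$I_\times$ be the product of the ideals of the diagonals which involve two
different pairs. Put $n_i=\wt a_i+\wt b_i+d_i-2$ and
\[
\mathcal F=\mathop{\boxtimes}_{i=1}^l
\bigl((\Vc_{\le\wt b_i}\otimes\Omega)\boxtimes
(\Vc_{\le\wt a_i}\otimes\Omega)\bigr).
\]
For an integer $\kappa$ to be chosen, consider the vector bundle
$I_1^{n_1}\cdots I_l^{n_l}I_\times^\kappa\mathcal F$. Restrict it to the
subvariety $X^l$ where $y_i=z_i$ for all $i$, and pass to the top weights.
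This gives a surjection onto
\[
\bigotimes_i(V_{\wt b_i}\otimes V_{\wt a_i})\otimes
I^{4\kappa}\,(\Omega^{d_1}\boxtimes\cdots\boxtimes\Omega^{d_l}).
\]
Put $\rho'=4\kappa$. As $X^{2l}$ is affine, we can lift
$\bigotimes_i(b_i\otimes a_i)\otimes\tau$ to a global section $\sigma$. As a
section of $\mathcal F$, it is a finite sum
$\sum\ell_1\otimes\cdots\otimes\ell_{2l}$ with
$\ell_j\in H^0(X,\Vc\otimes\Omega)$. Set
\[
u=\sum\ell_{2l}\cdots\ell_1u_0 .
\]

Let $\xi\in E(x)_{\le H}$ with $|x|\le l$. By invariance,
\[
\langle P^u,\xi\rangle=\sum\langle\ell_1\cdots\ell_{2l}\,\xi,\ u_0\rangle ,
\]
where each $\ell_j$ acts on $\xi$ by the sum of its actions at the points of
$x$. Expanding, we get one term for each way of assigning the $2l$ variables
to points of $x$. Each term is computed from the Taylor series of $\sigma$ at
the corresponding point of $X^{2l}$. Only Taylor coefficients of order at most
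\[
c=H+\sum_i(\wt a_i+\wt b_i-2)
\]
contribute, since the others lower the degree by more than $H$.

Take $\kappa>c$. If variables from two different pairs are assigned to the
same point, then $\sigma$ vanishes there to order $\kappa$, and the term is
zero. When $|x|<l$ this applies to every term. When $|x|=l$, the remaining
terms assign the $l$ pairs bijectively to the $l$ points.

In such a term, the Taylor series of $\sigma$ is divisible by
$\prod_i(y_i-z_i)^{n_i}$. So the $i$-th pair lowers the degree at its point by
at least $d_i$. It lowers it by exactly $d_i$ only through the top weight
component and the lowest Taylor coefficient, and there it acts by
\eqref{eq:psi}. Consequently $P^u$ vanishes in degrees less than $m$, and in
degree $m$ it is given by $\sum_\pi\pi\cdot\gamma(\tau)$.

It remains to bound the order. The value of $P^u$ on a test family
$\Phi\otimes v$ is a combination of finitely many fixed functions
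$\Phi(u_0\otimes v')$. These are regular on $A^l\cap X'$, and their poles
along $\Delta$ do not depend on $\kappa$. The coefficients are restrictions of
derivatives of $\sigma$ of order at most $c$, so they lie in $I^{\kappa-c}$.
Hence $P^u$ has order at least $\rho$ if $\kappa$ is large.
\end{proof}

\begin{lem}\label{lem:step}
For $m\le H$ and any $\rho$, there is $\rho''\geq\rho$ with the following
property. If $Q$ is of type $(m,\rho'')$, then $Q-P^u$ is of type
$(m+1,\rho)$ for some $u\in M$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:psi}, the maps
$\psi_1\otimes\cdots\otimes\psi_l:G_m(x)\to E(x)$ have no common kernel.
Since $E(x)\subset M^*$, the sections $\gamma(\tau)$ generate $G_m^*$ at each
point of $X'$, as $\tau$ and the data \eqref{eq:data} vary. Finitely many
choices of the data suffice. Let $\Lambda$ be the $\Oc(X^l)$-module spanned by
the corresponding sections $\gamma(\tau)$, for all $\tau$. Choose $\rho'$ as
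in Lemma \ref{lem:key} for all these data.

The sections of $G_m^*$ over $A^l\cap X'$ whose values on the test families
of degree $m$ extend to $A^l$ form a finitely generated $\Oc(A^l)$-module. As
$\Lambda$ generates $G_m^*$ outside $\Delta$, a fixed power $I^{c'}$ multiplies
this module into $\Lambda\otimes\Oc(A^l)$. Take
$\rho''=\max(\rho,\rho'+c')$. Then the leading term of $Q$ lies in
$I^{\rho'}\Lambda$, so it is a sum of sections $\gamma(\tau)$ with $\tau$
divisible by $I^{\rho'}$. The leading term is invariant, and hence equals the
average of this sum over $\mathfrak S_l$. By Lemma \ref{lem:key}, it is the
leading term of some $P^u$ of type $(m,\rho)$.
\end{proof}

We can now finish the induction. Starting from $\rho_{H+1}=0$, choose
$\rho_H,\dots,\rho_0$ successively by Lemma \ref{lem:step}. Choose $H'\ge H$
for $\rho_0$ by Lemma \ref{lem:order}. The induction hypothesis for $(l-1,H')$
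gives $u'\in M$ such that $P-P^{u'}$ is of type $(0,\rho_0)$. Applying
Lemma \ref{lem:step} for $m=0,\dots,H$, we obtain $u$ such that $P-P^u$ is of
type $(H+1,0)$. This proves Proposition \ref{prop:dense}, and with it
Theorem \ref{thm:main}. \qed

\subsection{Relation with the Weyl filtration}
Let $V=L(0)$ be the simple affine vertex algebra of level $k$, and let $M$ be
as in Section \ref{sec:filt}. The two notions of conformal block then agree
\cite[Section 9.3]{FB}.

\begin{cor}\label{cor:cofinal}
The filtrations $(K_n)$ and $(F_\Pi M)$ are cofinal. Hence
$\Zc\simeq\varprojlim M_\Pi$ has a complete filtration with the layers
\eqref{eq:layer}.
\end{cor}
\begin{proof}
By \eqref{eq:br}, $\g\otimes R$ acts on $\Mc_n$. By Lemma \ref{lem:coh},
$\Mc_n$ has finitely many weights. So $F_\Pi M\subset K_n$ for large $\Pi$.

For the converse, fix $r$ and $l$. By Proposition \ref{prop:local}, the spaces
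$(M^{(r)})^*$ lie in $E(x)_{\le H}$ for a bound $H$ which is uniform in
$|x|\le l$. By \eqref{eq:unif}, for large $n$ we have
$K_n\subset(\g\otimes J^r)M$ for all such $x$.

We argue by induction on $\Pi$. Let $\mu$ be maximal in $\Pi$, and suppose
that $K_n\subset F_{\Pi'}M$. For each $y\in X^{(\mu)}$, choose $x$ containing
the support of $y$ with $|x|\le1+\sum\mu_i$. By \eqref{eq:top}, there is
$r(y)$ such that the kernel of $T\to(M^{(r(y))})_\Pi$ lies in $\m_yT$. The
variety $X^{(\mu)}$ is not a countable union of proper closed subsets, so
$r(y)$ is bounded on a dense set. For large $n$, the image of $K_n$ in $T$
therefore vanishes on a dense set. As $T$ is locally free,
$K_n\subset F_\Pi M$.
\end{proof}

\subsection{Correlation functions of the algebra}\label{ss:vac}
We now drop the rationality assumptions. Let $V=\bigoplus_{d\ge0}V_d$ be any
simple vertex operator algebra with $V_0=\C\vac$, and let $M_1,\dots,M_s$ be
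simple modules. Consider sequences $(P_n)_{n\ge0}$, where $P_n$ is an
$\Oc$-linear functional on $\Vc^{\boxtimes n}$ over $X^n\setminus\Delta$, such
that
\begin{itemize}
\item[(a)] $P_n$ is symmetric,
\item[(b)] $P_n(\vac,z;\dots)=P_{n-1}(\dots)$,
\item[(c)] in a local coordinate, the Laurent expansion along $z=w$ is
\[
P_n(a,z;b,w;\dots)=\sum_j(z-w)^{-j-1}P_{n-1}(a_{(j)}b,w;\dots).
\]
\end{itemize}
Fix a conformal block $\phi$ on $M$. By the propagation of vacua
\cite[Section 10.3]{FB}, each $u\in M$ gives such a sequence $P^u$, with
$P_0^u=\phi(u)$. For fixed points, $P_n^u(v)$ is a conformal block in
$u\otimes v$.

\begin{thm}\label{thm:vac}
Assume that $\phi\ne0$, and that $a_{(0)}\ne0$ for all non-zero $a\in V_1$.
Then $u\mapsto P^u$ is injective. For each sequence $P$ satisfying
{\rm(a)--(c)} and each $H$, there is $u\in M$ such that $P^u$ and $P$ agree on
all arguments of total weight at most $H$.
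\end{thm}
\begin{proof}
Suppose that $P^u=0$. Expanding at the punctures, we see that $\phi$ kills
every product of modes applied to $u$. Since the $M_j$ are simple, $u=0$.

For the second assertion we repeat Section \ref{ss:dense}, with $E(x)$
replaced by the fiber of $\Vc^{\boxtimes l}$ at $x$. By (b), it suffices to
treat $l\le H$. The test families are now the basis vectors of
$V^{\otimes l}$ of weight at most $H$. Lemma \ref{lem:order} holds by (c),
since the coefficient of $(z-w)^i$ involves arguments of total weight at most
$H+i$ at $l-1$ points. Conditions (b) and (c) show that $L_{-1}$ acts by
differentiation, which gives \eqref{eq:hor}.

Lemma \ref{lem:psi} is needed only for $N=V$. For $h\ne1$ it follows from
\eqref{eq:h1}, which does not use rationality. For $h=1$ it follows from
$c(a,v)=-v_{(0)}a$ and the assumption on $V_1$. The operators $\psi_i$ take
values in $\C\vac$, so the sections $\gamma(\tau)$ generate $G_m^*$ as soon as
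$\phi(u_0)\ne0$. The proofs of Lemmas \ref{lem:key} and \ref{lem:step} are
otherwise unchanged.
\end{proof}

The assumption on $V_1$ cannot be dropped. For the Heisenberg algebra and
$X=\C^\times$, the residue of the one-point function of the current is a fixed
multiple of $P_0^u$. The multiple depends on the Fock module, so sequences
from one Fock module cannot approximate those from another.

For affine Lie algebras, Theorem \ref{thm:vac} takes an explicit form.
Consider sequences $(P_n)_{n\geq0}$, where $P_n(a_1,z_1;\dots;a_n,z_n)$ is
multilinear in $a_i\in\g$ and is a regular section of $\Omega^{\boxtimes n}$
over $X^n\setminus\Delta$, such that
\begin{itemize}
\item[(a$'$)] $P_n$ is symmetric in the pairs $(a_i,z_i)$,
\item[(b$'$)] up to terms regular at $z=w$,
\[
P_n(a,z;b,w;\dots)\sim\frac{k\,(a,b)}{(z-w)^2}P_{n-2}(\dots)
+\frac{1}{z-w}P_{n-1}([a,b],w;\dots),
\]
\item[(c$'$)] $P_n(e_\theta,z_1;\dots;e_\theta,z_{k+1};\dots)$ vanishes when
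$z_1=\cdots=z_{k+1}$.
\end{itemize}
Here the invariant form is normalized so that long roots have square length
$2$.

\begin{cor}\label{cor:wheel}
Suppose that $M=L(\lambda_1)\otimes\cdots\otimes L(\lambda_s)$ has a non-zero
conformal block. Then the space of sequences satisfying
{\rm(a$'$)--(c$'$)} is the completion of $M$ for the filtration by the
kernels of $u\mapsto(P_0^u,\dots,P_n^u)$. In particular, this holds for
$L(\lambda)\otimes L(\lambda)^\vee$ on $X=\C^\times$.
\end{cor}
\begin{proof}
By taking iterated Laurent coefficients, a sequence satisfying (a$'$) and
(b$'$) extends uniquely to one satisfying (a)--(c) for the universal affine
vertex algebra; see \cite{BD} and \cite[Section 4.5 and Chapter 10]{FB}.
Condition (c$'$) says that this extension kills the ideal generated by
$(e_\theta)_{(-1)}^{k+1}\vac$, which is the maximal ideal. The components of
total weight at most $n$ are determined by $P_0,\dots,P_n$. Since $V_1=\g$ has
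trivial center, Theorem \ref{thm:vac} applies.
\end{proof}

\appendix
\section{Known results used in the text}

\subsection{Current algebras}
In (A1), $X$ is a smooth affine curve, not necessarily connected.

\smallskip\noindent
(A1) \cite{CFK,FL}. The action of $\h\otimes R$ on the generator makes
$W(\mu)$ a finitely generated $R_\mu$-module, with $W(\mu)_\mu=R_\mu$. Suppose
that $N$ has no weight greater than $\mu$. Then each vector of $N_\mu$ is the
image of the generator under a homomorphism $W(\mu)\to N$. For
$y\in X^{(\mu)}$, the local Weyl module $W(\mu)/\m_yW(\mu)$ is killed by
$\g\otimes J^r$ for large $r$, where $J$ is the ideal of the support of $y$.
Its unique simple quotient is the evaluation module determined by $y$.

\smallskip\noindent
(A2) \cite{KL}. For the affine line, $W(\mu)$ is free over $R_\mu$ (a theorem
of Chari--Loktev, Fourier--Littelmann and Naoi, recalled in \cite{KL}). The
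$\g[t]$-module $L(\nu^*)^\vee$ has a separated decreasing graded filtration by
global Weyl modules. The module $W(\mu)$ occurs a finite number
$K^{(k)}_{\nu,\mu}$ of times. This number is the value at $1$ of the level
restricted Kostka polynomial.

\subsection{Vertex algebras}
\mbox{}

\smallskip\noindent
(A3) \cite{ABD,DLM}. A strongly rational vertex operator algebra has finitely
many simple modules, and every weak module is a direct sum of them. In
particular, a smooth $\widehat\g$-module of level $k$ on which
$e_\theta(z)^{k+1}=0$ is a direct sum of modules $L(\nu)$.

\smallskip\noindent
(A4) \cite[Chapter 4]{LL}, \cite[Section 2]{Li}. Let $N$ be a module over a
vertex operator algebra $V$. The submodule generated by $v\in N$ is spanned by
the vectors $b_{(j)}v$. The kernel of $L_{-1}$ on $N$ is
$\operatorname{Hom}_V(V,N)$. The space $V\oplus N$ is a vertex algebra in
which $N$ is an ideal of square zero, and
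$Y(v,z)a=e^{zL_{-1}}Y(a,-z)v$ for $v\in N$, $a\in V$.

Suppose that an operator $\Theta(z)$ on a vertex algebra takes each vector to
a Laurent polynomial, and satisfies
\[
\Theta(z)\vac=\vac,\qquad [L_{-1},\Theta(z)]=-\Theta'(z),
\]
\[
\Theta(z)Y(a,y)=Y(\Theta(z+y)a,y)\Theta(z).
\]
Then the fields $Y(\Theta(z)a,z)$ define a weak module structure.

\smallskip\noindent
(A5) \cite{Bu}. If $V$ is $C_2$-cofinite, there is $d_0$ with the following
property. For every simple module $N$ and every $j$, the vectors $a_{(-i)}v$
with $\wt a\le d_0$, $i\ge j$ and $v\in N$ span a subspace of finite
codimension. This is immediate from Buhl's spanning set.

\smallskip\noindent
(A6) \cite{TUY,FB,DGT1,DGT2,H}. Let $V$ be strongly rational. Over
$A^l\setminus\Delta$, where $A$ has an \'etale coordinate $t$, the spaces
$B_\nu(x)$ are the fibers of an algebraic vector bundle. If $\Phi$ is a
section, then so is
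$\nabla_i\Phi=\partial\Phi/\partial t_i-\Phi\circ L_{-1}^{(i)}$. By
factorization, the rank is the multiplicity of $V$ in the fusion product of
the modules at all marked points with $g$ copies of
$\bigoplus_NN\boxtimes N'$. Here $g$ is the genus of $C$, and $N'$ is the
contragredient of the simple module $N$. By rigidity, if $x\ne\emptyset$ then
this rank is non-zero for some $\nu$.

\subsection{Commutative algebra}
\mbox{}

\smallskip\noindent
(A7) \cite{EH}. If $\mathcal N$ is a finitely generated module over a finitely
generated commutative $\C$-algebra, there is $j$ such that
$\bigcap_\m\m^j\mathcal N=0$, where $\m$ runs through the maximal ideals.

\end{document}
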